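# A tiling proof of the Nielsen number formula for affine $n$-valued maps on nilmanifolds

Claude

*Autonomous unpublished manuscript*

**Abstract.** Deconinck and Dekimpe computed the Reidemeister and Nielsen numbers of every affine $n$-valued map on a nilmanifold. We give a short proof of their theorem. The lift-factors with a given nondegenerate linear part index the tiles of a periodic multiple tiling of the universal cover. All these tiles have the same volume, so one integration counts the fixed point classes. From nilpotent group theory and Nielsen theory we use only Mal'cev coordinates, the basic description of fixed point classes, and homotopy invariance.

## 1. Introduction

Let $G$ be a connected, simply connected nilpotent Lie group of dimension $d$, with identity $e$ and Lie algebra $\mathfrak g$. Let $\Gamma$ be a uniform lattice in $G$, and let $p\colon G\to M=\Gamma\backslash G$ be the projection. A map $h\colon G\to G$ is *affine* if $h(x)=g\varphi(x)$ for some $g\in G$ and some Lie group endomorphism $\varphi$. We call $\varphi$ the *linear part* of $h$; it is determined by $h$. Its differential is $\varphi_*\colon\mathfrak g\to\mathfrak g$.

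An *$n$-valued map* $f$ of $M$ continuously assigns to each point a set of exactly $n$ points of $M$. It is *affine* if it has a lifting $(h_1,\dots,h_n)$ made of affine maps, that is,
$$
f(p(x))=\{p(h_1(x)),\dots,p(h_n(x))\},\qquad h_i(x)=g_i\varphi_i(x).
$$
The $\varphi_i$ need not be invertible and need not preserve $\Gamma$. Put $|t|_\infty=|t|$ for $t\ne0$, and $|0|_\infty=\infty$.

**Theorem** (Deconinck–Dekimpe [6, Theorem 6.13]). *The Reidemeister and Nielsen numbers of an affine $n$-valued map $f$ are*
$$
R(f)=\sum_{i=1}^n|\det(I-\varphi_{i*})|_\infty,
\qquad
N(f)=\sum_{i=1}^n|\det(I-\varphi_{i*})|.
$$
*In particular, $R(f)=N(f)$ whenever $R(f)<\infty$.*

### Previous work

For $n=1$, the Nielsen number formula is due to Brooks, Brown, Pak and Taylor [2] on tori, and to Anosov [1] and Fadell and Husseini [10] on nilmanifolds. Brown [3] treated $n$-valued maps of the circle. Two routes to the general formula are known.

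The first is the original one [6]. It writes $R(f)$ as a sum of Reidemeister numbers of homomorphisms defined on finite-index subgroups of $\Gamma$. It computes these by proving a product formula along the isolated lower central series. It then splits $f$ into irreducible components and analyses their fixed points along the central series of $G$. Dekimpe and De Weerdt [7] extend the Nielsen number formula to infra-nilmanifolds and streamline one step, but they quote the count of classes from [6].

The second route expresses $N(f)$ through Nielsen coincidence numbers of single-valued maps on finite covers. See Dekimpe and De Weerdt [8, 9] and Gonçalves, Maués and Vendrúscolo [11]. This route covers more maps and more manifolds. To produce the determinant, however, it needs the coincidence version of Anosov's theorem (see [12]), which is where the counting is done.

### What is new

The contribution of this note is the proof, which to my knowledge is new. It uses no Anosov-type theorem, Lefschetz theorem or product formula. It needs no finite covers, no irreducible components and no induction on the nilpotency class. The case $n=1$ is proved along with the others.

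The proof rests on the *displacement map* of an affine map $h$,
$$
\delta_h(x)=h(x)^{-1}x,
$$
whose Jacobian determinant is the constant $\Delta=\det(I-\varphi_*)$. Suppose that exactly $m$ of the $\varphi_i$ equal $\varphi$.

* If $\Delta\neq0$, pull back the unit cube by $\delta_h$ for each lift-factor $h$ with linear part $\varphi$. The resulting tiles have volume $1/|\Delta|$ and cover $G$ exactly $m$ times. So there are $m|\Delta|$ of them modulo $\Gamma$.
* If $\Delta=0$, the image of $\delta_h$ lies in an algebraic hypersurface. Finitely many hypersurfaces cannot cover a lattice, so there are infinitely many classes. Countably many cannot cover $G$, so a generic translation makes all these classes empty.

Several ingredients are borrowed. Perturbing $f$ by a right translation is an idea of [6], where the bijectivity and the index in Lemma 1(b) are also obtained, by other arguments. The open-orbit argument below is the familiar one from Lang's theorem on algebraic groups. The proof of Lemma 1(c) is the classical proof of Jacobi's criterion for algebraic dependence. The integration in Lemma 2 is the usual unfolding of a sum over a lattice, as in the Selberg trace formula.

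## 2. Background

### Nielsen theory

We recall the standard set-up from [4, 14]. The *lift-factors* of $f$ are the maps $\gamma h_i$, with $\gamma\in\Gamma$ and $1\le i\le n$. Distinct pairs $(\gamma,i)$ give distinct maps, because the points $p(h_i(x))$ are distinct. The group $\Gamma$, viewed as a group of left translations, acts on the lift-factors by conjugation. We call the orbits *classes*. By definition, $R(f)$ is the number of classes.

As $h$ runs through representatives of the classes, the sets $p(\operatorname{Fix}h)$ are disjoint and their union is $\operatorname{Fix}f=\{z: z\in f(z)\}$. These sets, some of which may be empty, are the *fixed point classes*. The number of them with nonzero index is $N(f)$, and it is a homotopy invariant. An empty fixed point class has index $0$. If $\operatorname{Fix}h=\{x\}$, the index of $p(\operatorname{Fix}h)$ is the ordinary fixed point index of $h$ at $x$.

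### Mal'cev coordinates

By Mal'cev's classical theorem ([13]; see [5, §1.2 and §5.1]), we can identify the manifold $G$ with $\mathbb R^d$ so that:

* $\Gamma=\mathbb Z^d$;
* $(xy)_k=x_k+y_k+q_k(x_1,\dots,x_{k-1},y_1,\dots,y_{k-1})$ for certain polynomials $q_k$;
* $\exp\colon\mathfrak g\to G$ is a polynomial bijection with polynomial inverse $\log$.

Inversion $x\mapsto\exp(-\log x)$ and every endomorphism $\varphi=\exp\circ\varphi_*\circ\log$ are then polynomial maps. Hence so is every $\delta_h$. Volumes and Jacobians will refer to these coordinates.

For fixed $u,v\in G$, the multiplication rule gives
$$
(uzv)_k=z_k+(\text{a function of }z_1,\dots,z_{k-1}).
$$
So translations have Jacobian determinant $1$. Moreover, the cube $Q=[0,1)^d$ has the following property:
$$
\text{for all }u,v\in G\text{ there is exactly one }\gamma\in\Gamma\text{ with }u\gamma v\in Q. \tag{1}
$$
Indeed, once $\gamma_1,\dots,\gamma_{k-1}$ are chosen, exactly one integer $\gamma_k$ puts $(u\gamma v)_k$ in $[0,1)$. Taking $u=e$ shows that the sets $\gamma Q$, $\gamma\in\Gamma$, partition $G$.

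## 3. The displacement map

For $a\in G$ write $h^a(x)=h(x)a$. Then
$$
\operatorname{Fix}(h^a)=\delta_h^{-1}(a). \tag{2}
$$

**Lemma 1.** *Let $h$ be affine with linear part $\varphi$, and let $\Delta=\det(I-\varphi_*)$.*

*(a) The Jacobian determinant of $\delta_h$ equals $\Delta$ everywhere.*

*(b) If $\Delta\ne0$, then $\delta_h$ is a diffeomorphism of $G$. Each $h^a$ has exactly one fixed point, and its index is $\operatorname{sign}\Delta$.*

*(c) If $\Delta=0$, then some nonzero polynomial vanishes on $\delta_h(G)$.*

*Proof.* (a) Fix $x\in G$. Put $a=\delta_h(x)$ and $\psi(y)=a^{-1}\varphi(y)a$. Since $h(xy)=h(x)\varphi(y)$ and $h(x)a=x$, we have
$$
\delta_h(xy)=a\,\psi(y)^{-1}y,
\qquad
h^a(xy)=x\,\psi(y). \tag{3}
$$
The differential of $y\mapsto\psi(y)^{-1}y$ at $e$ is $I-\psi_*$, and translations have Jacobian determinant $1$. So the Jacobian determinant of $\delta_h$ at $x$ is $\det(I-\psi_*)$.

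Now $\psi_*=\operatorname{Ad}(a^{-1})\varphi_*$. Both factors preserve the lower central series of $\mathfrak g$, and $\operatorname{Ad}(a^{-1})$ is the identity on its successive quotients. Thus $\psi_*$ and $\varphi_*$ are block triangular with the same diagonal blocks, and $\det(I-\psi_*)=\Delta$.

(b) By (a), $\delta_h$ is a local diffeomorphism. If $\delta_h(xy)=\delta_h(x)$, then $\psi(y)=y$ by (3). This gives $(I-\psi_*)\log y=0$, so $y=e$. Hence $\delta_h$ is injective.

For surjectivity, consider the right action $b\cdot y=\varphi(y)^{-1}by$ of $G$ on itself. The orbit of $b$ is the image of the displacement map of $y\mapsto b^{-1}\varphi(y)$, so it is open by (a). Since $G$ is connected, there is only one orbit. Taking $b=h(e)^{-1}$ gives $\delta_h(G)=G$.

By (2), each $h^a$ therefore has exactly one fixed point $x$, and $a=\delta_h(x)$. By (3), in the chart $Y\mapsto x\exp Y$ the map $h^a$ is the linear map $\psi_*$. Its index is $\operatorname{sign}\det(I-\psi_*)=\operatorname{sign}\Delta$.

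(c) Write $\delta_h=F=(F_1,\dots,F_d)$, and suppose to the contrary that the polynomials $F_j$ are algebraically independent. Any $d+1$ polynomials in $d$ variables are algebraically dependent. So for each $k$ there is a nonzero polynomial $P_k(s_1,\dots,s_d,t)$ with $P_k(F,x_k)=0$. Choose it of least degree in $t$. This degree is positive by independence, so $c_k=(\partial_tP_k)(F,x_k)$ is a nonzero polynomial by minimality. Differentiating the relation gives
$$
c_k\,dx_k=-\sum_{j=1}^d(\partial_{s_j}P_k)(F,x_k)\,dF_j .
$$
At a point where $c_1\cdots c_d\neq0$, the covectors $dF_1,\dots,dF_d$ therefore span the cotangent space. This contradicts (a), since $\Delta=0$. ∎

## 4. Counting the classes

For $h(x)=g\varphi(x)$ and $\gamma\in\Gamma$, the conjugate $\gamma^{-1}h\gamma$ is the map $x\mapsto\gamma^{-1}g\varphi(\gamma)\,\varphi(x)$. So conjugation preserves linear parts. Also
$$
\delta_{\gamma^{-1}h\gamma}(x)=h(\gamma x)^{-1}\gamma x=\delta_h(\gamma x). \tag{4}
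$$

**Lemma 2.** *Suppose that $\varphi_i=\varphi$ for exactly $m\ge1$ indices $i$, and let $\Delta=\det(I-\varphi_*)$. Then the lift-factors with linear part $\varphi$ form exactly $m|\Delta|_\infty$ classes.*

*Proof.* These lift-factors form the countable set $\mathcal L=\{\gamma h_i:\gamma\in\Gamma,\ \varphi_i=\varphi\}$. Let $\mathcal R\subset\mathcal L$ contain one element of each of its classes.

*Case $\Delta\ne0$.* Let $x\in G$. Since $\delta_{\gamma h_i}(x)=h_i(x)^{-1}\gamma^{-1}x$, property (1) shows that exactly $m$ elements $h\in\mathcal L$ satisfy $\delta_h(x)\in Q$. In other words, the tiles $\delta_h^{-1}(Q)$ cover $G$ exactly $m$ times.

The action of $\Gamma$ on $\mathcal L$ is free, by (4) and the injectivity of $\delta_h$. So each element of $\mathcal L$ is $\gamma^{-1}h\gamma$ for a unique pair $(h,\gamma)\in\mathcal R\times\Gamma$. By (4),
$$
m=\sum_{h\in\mathcal R}\ \sum_{\gamma\in\Gamma}\mathbf 1_Q\big(\delta_h(\gamma x)\big)
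\qquad\text{for all }x\in G. \tag{5}
$$
Integrate over $x\in Q$. All terms are nonnegative, translations preserve volume, and the sets $\gamma Q$ partition $G$. Hence
$$
m=\sum_{h\in\mathcal R}\int_G\mathbf 1_Q(\delta_h(x))\,dx=\frac{\#\mathcal R}{|\Delta|},
$$
where the last step is the change of variables given by Lemma 1(a) and (b).

*Case $\Delta=0$.* Suppose that $\mathcal R$ is finite. Multiplying the polynomials given by Lemma 1(c), we obtain a nonzero polynomial $P$ that vanishes on $\delta_h(G)$ for every $h\in\mathcal R$. By (4), it does so for every $h\in\mathcal L$.

Choose $i$ with $\varphi_i=\varphi$. Then $P$ vanishes at $\delta_{\gamma^{-1}h_i}(e)=g_i^{-1}\gamma$ for all $\gamma\in\Gamma$. So the nonzero polynomial $x\mapsto P(g_i^{-1}x)$ vanishes on $\mathbb Z^d$, which is impossible. ∎

## 5. Proof of the theorem

Summing Lemma 2 over the distinct endomorphisms among $\varphi_1,\dots,\varphi_n$ gives the formula for $R(f)$.

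Call a lift-factor, or its class, *degenerate* if its linear part $\varphi$ satisfies $\det(I-\varphi_*)=0$. By Lemma 2, the number of nondegenerate classes is
$$
S=\sum_{i=1}^n|\det(I-\varphi_{i*})|.
$$
For degenerate $h$, the set $\delta_h(G)$ has measure zero by Lemma 1(c). There are only countably many lift-factors, so almost every $a\in G$ lies in none of these sets. Fix such an $a$.

The group $G$ acts on $M=\Gamma\backslash G$ by right translations, which are homeomorphisms. So $f^a(z)=f(z)a$ defines an $n$-valued map, and $(z,t)\mapsto f(z)\exp(t\log a)$ is an $n$-valued homotopy from $f$ to $f^a$. The correspondence $h\mapsto h^a$ is a bijection from the lift-factors of $f$ to those of $f^a$. It commutes with conjugation by $\Gamma$, so it matches their classes.

If $h$ is degenerate, then $h^a$ has no fixed point, by (2) and the choice of $a$. Otherwise $h^a$ has exactly one fixed point, of index $\pm1$, by Lemma 1(b). Thus $f^a$ has exactly $S$ nonempty fixed point classes, and each is a single point of nonzero index. Therefore
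$$
N(f)=N(f^a)=S.
$$

Finally, if $R(f)<\infty$, then none of the determinants vanishes, and the two sums agree. ∎

## 6. Two by-products

**The Nielsen number is attained.** Section 5 shows that for almost every $a\in G$, the map $f^a$ has exactly $N(f)$ fixed points. This map is homotopic to $f$. It is also affine, since $g\varphi(x)a=(ga)\,(a^{-1}\varphi(x)a)$. No restriction on the dimension is needed.

**Generalized twisted conjugacy.** The same count gives the group-theoretic result on which the original proof rests [6, Theorem 4.14]. Let $H\le\Gamma$ have finite index and let $\phi\colon H\to\Gamma$ be a homomorphism. By [13], $\phi$ extends to an endomorphism of $G$. Let $R(\phi)$ be the number of orbits of $H$ on $\Gamma$ under $\alpha\mapsto\gamma\alpha\phi(\gamma)^{-1}$.

These orbits correspond to the orbits of $H$, acting by conjugation, on the set of affine maps $\mathcal L=\{\alpha\phi:\alpha\in\Gamma\}$. Apply the proof of Lemma 2 to this set. The degenerate case is unchanged. In the nondegenerate case, (5) holds with $m=1$ and with the inner sum taken over $H$. Integrate it over $\bigcup_\beta\beta Q$, where $\beta$ runs through representatives of $H\backslash\Gamma$. This set is a fundamental domain for $H$ of volume $[\Gamma:H]$. In both cases we obtain
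$$
R(\phi)=[\Gamma:H]\,|\det(I-\phi_*)|_\infty .
$$
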